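# Self-extensions of simple modules for the Witt algebra at all intermediate heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the simple module of the Witt algebra $W(1,1)$ with a $p$-character $\chi$ of height $r$, where $1<r<p-1$. For odd $r$ we prove that $\dim\operatorname{Ext}^1(L,L)=\min\{(r+1)/2,\ p-1-r\}$. This completes the determination of the $\operatorname{Ext}^1$-quivers of all reduced enveloping algebras of $W(1,1)$. More generally, $\operatorname{Ext}^n(L,L)$ has the dimension of the $n$-th restricted cohomology group of the stabiliser of $\chi$. We prove this for $n\le2$ at every such height, and for all $n$ if $r\ge (p-1)/3$ is even or $r\ge(p-1)/2$ is odd.

## 1. Results

Let $k$ be an algebraically closed field of characteristic $p\ge5$, and let $\mathfrak g=W(1,1)=\operatorname{Der}k[t]/(t^p)$. It has the basis $e_i=t^{i+1}d/dt$ for $-1\le i\le p-2$, with $[e_i,e_j]=(j-i)e_{i+j}$. We set $e_i=0$ for $i>p-2$, and $\mathfrak g_i=\sum_{j\ge i}ke_j$.

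The *height* $r$ of $\chi\in\mathfrak g^*$ is the least $i\ge-1$ with $\chi(\mathfrak g_i)=0$. For $1<r<p-1$ the reduced enveloping algebra $u(\mathfrak g,\chi)$ has a unique simple module $L$ [Ch]. We write $\operatorname{Ext}^n(L,L)$ for Ext over $u(\mathfrak g,\chi)$.

**Previous results.** Finding the extensions between simple modules in Cartan type is Problem 4 of Benkart and Feldvoss [BF].

* Boe, Nakano and Wiesner [BNW] found the $\operatorname{Ext}^1$-quiver for $r\in\{-1,0,1,p-1\}$. Rian [R] did so independently.
* For $1<r<p-1$, the paper [BNW] gives a lower bound and settles $p=5$. It conjectures that the bound is attained for even $r$.
* Ma [M] recently proved that $\dim\operatorname{Ext}^1(L,L)=\min\{r+2,\ p-2-r\}$ for **even** $r$, which disproves that conjecture. He also found the basic algebra for $r=p-3$, and the Yoneda algebra for $(p,r)=(7,2)$.

These papers leave the odd heights open. Our first theorem settles them.

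**Theorem A.** *For every $\chi$ of odd height $r$ with $1<r<p-1$,*
$$\dim\operatorname{Ext}^1(L,L)=\min\Big\{\frac{r+1}2,\ p-1-r\Big\}.$$

The answer depends only on $r$, although each odd height contains infinitely many conjugacy classes of characters.

Theorem A and Ma's formula are the degree one case of a more general result. From now on $1<r<p-1$. Put $s=\lfloor r/2\rfloor$ and $d=p-2s-2$. Let $\mathfrak g^\chi=\{v\in\mathfrak g:\chi([v,\mathfrak g])=0\}$ and
$$\mathfrak h_0=\mathfrak g_{r+1}\quad(r\text{ even}),\qquad \mathfrak h_0=ke_s\oplus\mathfrak g_{r+1}\quad(r\text{ odd}).$$
Both $\mathfrak g^\chi$ and $\mathfrak h_0$ have dimension $d$. We write $H^*(\mathfrak a)$ for ordinary and $H^*(u(\mathfrak a))$ for restricted cohomology with trivial coefficients.

**Theorem B.** *For all $n$ we have $\dim\operatorname{Ext}^n(L,L)\le\dim H^n(u(\mathfrak h_0))$. The equalities*
$$\dim\operatorname{Ext}^n(L,L)=\dim H^n(u(\mathfrak g^\chi))=\dim H^n(u(\mathfrak h_0))$$
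*hold*

1. *for $n\le2$, at every height $1<r<p-1$;*
2. *for all $n$, if $r$ is even and $p\le3r+1$, or if $r$ is odd and $p\le2r+1$.*

*In these cases the common value is the coefficient of $t^n$ in $(1-t^2)^{-d}\sum_j\dim H^j(\mathfrak h_0)\,t^j$.*

**Theorem C.**

(a) *Let $r$ be even and $p\ge2r+5$. Put $\varepsilon=1$ if $p>4r+7$, and $\varepsilon=0$ otherwise. Then*
$$\dim\operatorname{Ext}^2(L,L)=p-r-2+\binom{r+2}2+\min\{2p-4r-9,\ 2r+2\}+\varepsilon .$$

(b) *If $r$ is even and $p\le2r+3$, then $\dim\operatorname{Ext}^n(L,L)=\binom{n+d-1}{n}$ for all $n$.*

(c) *Let $r$ be odd and $p\le2r+1$. Put $b=\max\{0,d-1-s\}$. Then*
$$\sum_n\dim\operatorname{Ext}^n(L,L)\,t^n=\frac{(1+t)^{d-2b}}{(1-t^2)^d}\sum_{i=0}^{2b}\binom b{\lfloor i/2\rfloor}\binom b{\lceil i/2\rceil}t^i .$$

We do not decide whether equality holds in Theorem B for $n\ge3$ outside the range (2).

**Method.** We degenerate the coefficient module that computes Ext to a module coinduced from $\mathfrak g^\chi$. This gives the upper bound, and follows the idea of Premet and Skryabin [PS]. Comparing Ext with the cohomology of a stabiliser goes back to Guichardet and du Cloux for nilpotent Lie groups [dC].

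The main new step is Proposition 3, which shows that the differential operators of low order on $L$ already form a coinduced module. Equality then reduces to the vanishing of $e_r^2$ or $e_r^3$ on $H^*(\mathfrak g^\chi)$. The proofs do not use [M].

## 2. Preliminaries

Put $\mathfrak b=\mathfrak g_0$ and $\mathfrak p=\mathfrak g_s$. The $p$-map is zero on $\mathfrak g_1$, and $\chi([\mathfrak p,\mathfrak p])=0$. So $\chi$ defines a one-dimensional $u(\mathfrak p,\chi)$-module $k_\chi$. We use the following known facts.

**(F1)** ([Ch]; see [BNW, §4.3].) The module $S=u(\mathfrak b,\chi)\otimes_{u(\mathfrak p,\chi)}k_\chi$, of dimension $p^s$, is the only simple $u(\mathfrak b,\chi)$-module. Moreover $L=u(\mathfrak g,\chi)\otimes_{u(\mathfrak b,\chi)}S$.

**(F2)** ([FS].) Let $\mathfrak a\subset\mathfrak g$ be a restricted subalgebra acting with trace zero on $\mathfrak g/\mathfrak a$, and let $V$ be a restricted $\mathfrak a$-module. Then $u(\mathfrak g)\otimes_{u(\mathfrak a)}V$ is isomorphic to $\operatorname{Coind}_{\mathfrak a}^{\mathfrak g}V=\operatorname{Hom}_{u(\mathfrak a)}(u(\mathfrak g),V)$.

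**(F3)** ([FP, (1.3)]; [J, I.9].) For a restricted $\mathfrak a$-module $V$ there is a spectral sequence
$$E_2^{2i,j}=\operatorname{Sym}^i(\mathfrak a^*)^{(1)}\otimes H^j(\mathfrak a,V)\Rightarrow H^{2i+j}(u(\mathfrak a),V).$$
It is natural in $(\mathfrak a,V)$ and linear over $\operatorname{Sym}(\mathfrak a^*)^{(1)}$. Its edge map is the natural map $H^j(u(\mathfrak a),V)\to H^j(\mathfrak a,V)$.

**(F4)** ([H].) The group $H^2(u(\mathfrak a),V)$ classifies restricted extensions of $\mathfrak a$ by the abelian ideal $V$ with $V^{[p]}=0$. The edge map forgets the $p$-map.

### Normal form

This is also in [FN]. For $1\le j\le r$, the substitution $t\mapsto t+ct^{j+1}$ changes $\chi(e_{r-1-j})$ by $\pm c(r-1-2j)\chi(e_{r-1})$. It does not change $\chi(e_i)$ for larger $i$.

Applying this for $j=1,\dots,r$, we may assume that $\chi$ is *normal*. This means that $\chi(e_i)=0$ for $i\ne r-1$, except possibly for $i=s$ when $r$ is odd. The substitutions $t\mapsto ct$ preserve normality and rescale $\chi(e_{r-1})$ arbitrarily. Let $\chi_0=\chi(e_{r-1})e_{r-1}^*$.

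### The stabiliser

Write $\mathfrak h=\mathfrak g^\chi$. The form $\chi([\,,])$ pairs $\langle e_{r-s},\dots,e_r\rangle$ perfectly with $\langle e_{-1},\dots,e_{s-1}\rangle$, by triangularity. Since $\mathfrak p$ is isotropic, $\mathfrak h$ has codimension $s+1$ in $\mathfrak p$, and $\mathfrak p/\mathfrak h$ is dual to $\mathfrak g/\mathfrak p$.

For even $r$ this gives $\mathfrak h=\mathfrak g_{r+1}$. For odd $r$ it gives $\mathfrak h=kz\oplus\mathfrak g_{r+1}$ with $z\in e_s+\mathfrak g_{2s}$. Explicitly, if $\chi(e_{2s})=\frac12$ and $\chi(e_s)=a$, one checks that
$$z=e_s-ae_{2s}\quad(s\ge2),\qquad z=e_1-ae_2+\tfrac32a^2e_3\quad(s=1).\tag{1}$$
In particular $\mathfrak h_0=\mathfrak g^{\chi_0}$. We also have
$$[\mathfrak h,\mathfrak h]=\mathfrak g_{2r+3}\quad(r\text{ even}),\qquad[\mathfrak h,\mathfrak h]=\mathfrak g_{r+s+1}\quad(r\text{ odd}).\tag{2}$$

The algebra $\mathfrak h$ is an ideal of $\mathfrak n=\mathfrak h\oplus ke_r$. Let $D$ denote the action of $e_r$ on $\Lambda\mathfrak h^*$ and on $H^*(\mathfrak h)$.

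On $J_p=\operatorname{Coind}_{\mathfrak h}^{\mathfrak n}k$, the ideal $\mathfrak h$ acts trivially and $e_r$ acts as a single Jordan block. Put
$$m=3\ \ (r\text{ even}),\qquad m=2\ \ (r\text{ odd}),\qquad J_m=\ker(e_r^m|J_p).$$
Evaluation at $1$ is an $\mathfrak h$-map $J_m\to k$ that is nonzero on the socle.

**Lemma 1.** *If $r$ is odd and $p\le2r+3$, there is an isomorphism $\mathfrak h_0\oplus ke_r\to\mathfrak n$ that fixes $e_r$ and maps $\mathfrak h_0$ onto $\mathfrak h$.*

*Proof.* The vectors $(\operatorname{ad}z)^le_i$ with $r\le i<r+s$ and $i+ls\le p-2$ form a basis of $\mathfrak g_r$. Send $e_s\mapsto z$ and $(\operatorname{ad}e_s)^le_i\mapsto(\operatorname{ad}z)^le_i$. On $\mathfrak g_r$ this map is unitriangular and intertwines $\operatorname{ad}e_s$ with $\operatorname{ad}z$.

The only possible nonzero bracket of the $e_i$ in $\mathfrak g_r$ is $[e_r,e_{r+1}]=e_{p-2}$, when $p=2r+3$. Unitriangular maps preserve it. ∎

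## 3. The degeneration

Let $M(\chi)=L\otimes k_{-\chi}$, a restricted $\mathfrak p$-module. Let $L_m=\bigoplus_{i<m}e_{-1}^iS$, a $\mathfrak b$-submodule of $L$, and put $M_m(\chi)=L_m\otimes k_{-\chi}$. Frobenius reciprocity gives
$$\operatorname{Ext}^*(L,L)=H^*(u(\mathfrak p),M(\chi)),\qquad \operatorname{Ext}^*_{u(\mathfrak b,\chi)}(S,L_m)=H^*(u(\mathfrak p),M_m(\chi)).\tag{3}$$

For $\hbar\ne0$, give $M(\chi/\hbar)$ the basis $\hbar^{|\alpha|}e^\alpha\otimes1$, where $e^\alpha=e_{-1}^{\alpha_{-1}}\cdots e_{s-1}^{\alpha_{s-1}}$ and $0\le\alpha_i<p$.

**Lemma 2.** *In this basis the action of $\mathfrak p$ is polynomial in $\hbar$ and in the normal character $\chi$. At $\hbar=0$, the pair $M_m(\chi/\hbar)\subset M(\chi/\hbar)$ specialises to*
$$\operatorname{Coind}_{\mathfrak n}^{\mathfrak p}J_m\subset\operatorname{Coind}_{\mathfrak n}^{\mathfrak p}J_p=\operatorname{Coind}_{\mathfrak h}^{\mathfrak p}k .$$

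*Proof.* An element $v\in\mathfrak p$ sends $e^\alpha\otimes1$ to $[v,e^\alpha]\otimes1$. Expand the commutator in ordered monomials of $U(\mathfrak g)$. These have degree at most $|\alpha|$, and the part of degree $|\alpha|$ is given by the adjoint action on $\operatorname{Sym}\mathfrak g$.

Each factor $e_j\in\mathfrak p$ contributes $\chi(e_j)/\hbar$. The relations $e_i^p=\delta_{i0}e_0$ for $i<s$ lower the degree. So the action is polynomial, and at $\hbar=0$ it is the adjoint action on
$$P=\operatorname{Sym}\mathfrak g\big/\big(v-\chi(v)\ (v\in\mathfrak p),\ e_i^p\ (i<s)\big)=k[X_{-1},\dots,X_{s-1}]/(X_i^p).$$

Here $v$ acts as a derivation with constant part $\sum_i\chi([v,e_i])\,\partial/\partial X_i$. So evaluation at $0$ is $\mathfrak h$-invariant and induces a map $P\to\operatorname{Coind}_{\mathfrak h}^{\mathfrak p}k$.

Every constant vector field occurs as a constant part. So if $0\ne F\in P$ vanishes at $0$, some $v\in\mathfrak p$ lowers its order of vanishing by one. Hence the map is injective, and it is bijective by dimension.

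The specialisation of $M_m$ consists of the polynomials of degree less than $m$ in $X_{-1}$. It is killed by $e_r^m$, because $e_r$ acts as a multiple of $\partial/\partial X_{-1}$. So it maps into $\operatorname{Coind}_{\mathfrak n}^{\mathfrak p}J_m$, and both have dimension $mp^s$. ∎

**Proof of the inequality in Theorem B.** For $c\in k$, put $\chi_c(e_i)=c^{r-1-i}\chi(e_i)$ for $i<r$, put $\chi_c(\mathfrak g_r)=0$, and let $\hbar=c^{r-1}$. For $c\ne0$, the character $\chi_c/\hbar$ is conjugate to $\chi$. At $c=0$, Lemma 2 gives the module $\operatorname{Coind}_{\mathfrak h_0}^{\mathfrak p}k$. Now apply (3), upper semicontinuity of cohomology, and Shapiro's lemma. ∎

## 4. Differential operators of low order

**Proposition 3.** *For every normal $\chi$, we have $H^*(u(\mathfrak p),M_m(\chi))\cong H^*(u(\mathfrak n),J_m)$.*

*Proof.* Rescaling $t$, we may assume $\chi(e_{r-1})=\frac12$. Let $\rho$ be the action of $\mathfrak b$ on $S$. The ideal $\mathfrak g_r$ kills the generator of $S$, so $\rho(\mathfrak g_r)=0$. Put $y=\rho(e_{r-1})$. This operator is invertible and commutes with $\rho(\mathfrak g_1)$.

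**Step 1: reduction to a submodule of $\operatorname{End}L$.** Write $\partial$ for the action of $e_{-1}$ on $L=\bigoplus_{i<p}\partial^iS$. Define $x(\partial^iv)=-i\partial^{i-1}v$ for $v\in S$. Then $[\partial,x]=1$ and $x^p=\partial^p=0$. Let $\operatorname{End}S$ act on $L$ commuting with $x$ and $\partial$. For $0\le n\le p-2$ we have
$$e_n=\partial x^{n+1}+\sum_{l=0}^n\binom{n+1}{l}x^l\rho(e_{n-l})\quad\text{on }L.\tag{4}$$
Indeed, both sides agree on $S$, and by induction on $n$ they have the same commutator with $\partial$.

By (4), the space $\mathcal E_j=\bigoplus_{i<j}\partial^ik[x]\operatorname{End}S$ is a submodule of the restricted $\mathfrak g$-module $\operatorname{End}L$. Restriction to $S$ induces a map
$$\mathcal E_m\to\operatorname{Coind}_{\mathfrak b}^{\mathfrak g}\operatorname{Hom}(S,L_m).$$
It is injective, because the operators $((\operatorname{ad}\partial)^lF)|_S$ determine $F$. It is bijective, because both sides have dimension $mp^{2s+1}$. By (3),
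$$H^*(u(\mathfrak p),M_m(\chi))\cong H^*(u(\mathfrak g),\mathcal E_m).$$

It now suffices to find a generator $T$ of the $\mathfrak g$-module $\mathcal E_m$ such that
$$[\mathfrak h,T]=0,\qquad(\operatorname{ad}e_r)^mT=0.\tag{5}$$
Such a $T$ gives a surjection $u(\mathfrak g)\otimes_{u(\mathfrak n)}J_m\to\mathcal E_m$. This is bijective, since $\dim\mathfrak g/\mathfrak n=2s+1$. Then (F2) and Shapiro's lemma finish the proof.

**Step 2: a test for generators.** Call $A\in\operatorname{End}S$ *good* if $\operatorname{tr}(Ay^i)\ne0$ for all $i\ge0$.

A good $A$ generates $\operatorname{End}S$ under the adjoint action of $\mathfrak b$. Otherwise the submodule it generates has a nonzero annihilator under the trace form. This annihilator contains some $C\ne0$ that commutes with $\rho(\mathfrak g_1)$ and is an eigenvector of $\operatorname{ad}e_0$, with eigenvalue in $\mathbb F_p$. Since $[\rho(e_0),y]=(r-1)y$, some $Cy^{-i}$ commutes with $\rho(\mathfrak b)$. By Schur's lemma, $C$ is a multiple of $y^i$. This contradicts goodness.

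By (4), the subspace $x^{p-1}\partial^j\operatorname{End}S$ of $\mathcal E_{j+1}/\mathcal E_j$ is $\mathfrak b$-stable. As a $\mathfrak b$-module it is $\operatorname{End}S$ twisted by a character. It generates $\mathcal E_{j+1}/\mathcal E_j$ under $\operatorname{ad}\partial$.

Consequently $T$ generates $\mathcal E_m$ if, for each $j<m$, the submodule generated by $T$ contains an element congruent modulo $\mathcal E_j$ to $x^{p-1}\partial^jA_j$ with $A_j$ good.

Put $\Theta(A)=x^{p-1}A$ and $\lambda=e_0^*$. For $v\in\mathfrak b$, formula (4) gives
$$v\,\Theta(A)=\Theta(\rho(v)A),\qquad\Theta(A)\,v=\Theta\big(A(\rho(v)+\lambda(v))\big).\tag{6}$$

**Step 3: even $r$.** Let $A$ be a rank one idempotent whose image is an eigenline of $y$. Put $T=\partial\,\Theta(A)\,\partial$. Since $[e_n,\partial]=-(n+1)e_{n-1}$, formula (6) gives $[\mathfrak g_{r+1},T]=0$ and
$$[e_r,T]=-(r+1)\big(\Theta(yA)\partial+\partial\Theta(Ay)\big),\qquad(\operatorname{ad}e_r)^2T=2(r+1)^2\Theta(yAy).$$
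So (5) holds. The operators $A$, $yA+Ay$ and $yAy$ are good. Hence $T$ generates $\mathcal E_3$.

**Step 4: a model of $S$ for odd $r$.** We use a truncation of the usual oscillator representation. Put $a=\chi(e_s)$ and
$$R=k[Y_1,\dots,Y_s]/(Y_1^p,\dots,Y_{s-1}^p,\ Y_s^p-1).$$
Set $Y_0=a$, set $Y_i=0$ for $i>s$, and write $\partial_i=\partial/\partial Y_i$. Let $e_n$ act on $R$ as
$$Q_n+\sum_{i=1}^siY_{i+n}\partial_i,\qquad\text{where } Q_0=0\text{ and }Q_n=\tfrac12\sum_{i=0}^nY_iY_{n-i}\text{ for }n\ge1.$$

This is a representation of $\mathfrak b$. The relations for the vector field parts are immediate. For $n\ne l$, the function part of the commutator of $e_n$ and $e_l$ is
$$\sum_{i=0}^{n+l}(i-n)Y_iY_{n+l-i}=(l-n)Q_{n+l}.$$

For $n\ge s$, the element $e_n$ acts as $Q_n$, and $Q_n^p=\chi(e_n)^p$. So every composition factor of $R$ has a $p$-character of height $r$. By (F1) and dimension, $R$ is simple.

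Grade $R$ by $\mathbb Z/ps$, with $\deg Y_i=i$. For $0<n<s$, the scalar $e_n^p$ has nonzero degree, so it vanishes. Also $e_0^p=e_0$ on $R$. Thus $R$ has $p$-character $\chi$, and we identify $S=R$.

**Step 5: the generator for odd $r$.** Write $Y=Y_s$. Let $\Pi$ be the automorphism of $R$ that changes the signs of $Y_1,\dots,Y_{s-1}$ and $Y-1$. The monomial basis in these coordinates shows that
$$\operatorname{tr}(\Pi F)=F(0,\dots,0,1)\qquad(F\in R).\tag{7}$$
By (1),
$$\rho(z)=\tfrac12\sum_{i=1}^{s-1}Y_iY_{s-i}-\tfrac a2(Y-1)^2+\tfrac a2.$$
This commutes with $\Pi$ and with $R$. So the space $K=[\rho(z),\operatorname{End}S]$ is stable under left and right multiplication by $\Pi$ and by $R$.

Put $z'=[z,e_{-1}]\in\mathfrak b$. We claim that some operator $\nabla$ anticommutes with $\Pi$ and satisfies
$$\rho(z')\equiv Y\nabla,\qquad\rho(z')+\lambda(z')\equiv\nabla Y\pmod K.\tag{8}$$

* For $s=1$ we have $z'=-2e_0+3ae_1-6a^2e_2$. Then (8) holds exactly, with $\nabla=-2\partial_1-3a^2(Y-1)$.
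* For $s\ge2$ we have $z'=-(s+1)e_{s-1}+a(2s+1)e_{2s-1}$. So $\lambda(z')=0$, and $\rho(z')+(s+1)Y\partial_1$ lies in the ideal $(Y_1,\dots,Y_{s-1})$ of $R$. This ideal lies in $K$, because $[\partial_i,\rho(z)]=Y_{s-i}$ for $0<i<s$. Take $\nabla=-(s+1)\partial_1$.

By (8), there is $C\in\operatorname{End}S$ with
$$\rho(z')\Pi Y+Y\Pi\big(\rho(z')+\lambda(z')\big)+[\rho(z),C]=0 .$$
Put
$$T=\partial\,\Theta(\Pi Y)+\Theta(Y\Pi)\,\partial+\Theta(C).$$
By (6), we have $[z,T]=0$, $[\mathfrak g_{r+1},T]=0$ and
$$[e_r,T]=-(r+1)\,\Theta(y\Pi Y+Y\Pi y).$$
So (5) holds. Since $y=Y^2/2$, formula (7) shows that $\Pi Y+Y\Pi$ and $y\Pi Y+Y\Pi y$ are good. Hence $T$ generates $\mathcal E_2$. ∎

## 5. Lifting cohomology classes

Fix a normal $\chi$. Lemma 2 gives restricted $\mathfrak p$-modules $\mathcal M_m\subset\mathcal M$ that are free over $k[\hbar]$. We say that a class in
$$H^j(u(\mathfrak h))=H^j(u(\mathfrak p),\mathcal M/\hbar\mathcal M)$$
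*lifts* if it comes from $H^j(u(\mathfrak p),\mathcal M)$.

**Lemma 4.**

(a) *If all classes of degrees $n-1$ and $n$ lift, then $\dim\operatorname{Ext}^n(L,L)\ge\dim H^n(u(\mathfrak h))$.*

(b) *Every class in the image of $H^j(u(\mathfrak n),J_m)\to H^j(u(\mathfrak h))$ lifts.*

*Proof.* Let $C$ be a complex of finitely generated free $k[\hbar]$-modules. Let $t_j(c)$ be the dimension of the kernel of $\hbar-c$ on $H^j(C)$. Then
$$\dim H^j(C/(\hbar-c)C)=\operatorname{rank}H^j(C)+t_j(c)+t_{j+1}(c).$$
The cokernel of $H^j(C)\to H^j(C/\hbar C)$ has dimension $t_{j+1}(0)$.

For (a), apply this to the bar complex with coefficients in $\mathcal M$, at $c=0$ and $c=1$.

For (b), apply it to $\mathcal M_m$. All the characters $\chi/c$ have stabiliser $\mathfrak h$. By Lemma 2 and Proposition 3, every fibre has cohomology $H^*(u(\mathfrak n),J_m)$. So all the $t_j(c)$ vanish, and every class at $\hbar=0$ comes from $H^*(u(\mathfrak p),\mathcal M_m)$. ∎

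**Lemma 5.**

(a) *Let $j\le2$. A class in $H^j(u(\mathfrak h))$ lifts if its image in $H^j(\mathfrak h)$ is killed by $D^m$. Moreover*
$$\dim H^1(u(\mathfrak h))=\dim H^1(\mathfrak h),\qquad\dim H^2(u(\mathfrak h))=d+\dim H^2(\mathfrak h).$$

(b) *Suppose that $\mathfrak n$ has a grading by positive integers in which $\mathfrak h$ is graded and $\deg e_r=1$. Suppose that $\sum(\deg v-1)\le p-1-m$, the sum being over a homogeneous basis of $\mathfrak n$. If $D^m=0$ on $H^*(\mathfrak h)$, then all classes lift, and the spectral sequence* (F3) *for $(\mathfrak h,k)$ degenerates.*

*Proof.* Since $\mathfrak h$ is an ideal of codimension one, the Hochschild–Serre sequence shows that $H^j(\mathfrak n,J_m)$ maps onto $(H^j(\mathfrak h)\otimes J_m)^{e_r}$. Therefore
$$\operatorname{im}\big(H^j(\mathfrak n,J_m)\to H^j(\mathfrak h)\big)=\ker D^m.\tag{9}$$

(a) The edge maps for $(\mathfrak n,J_m)$ and $(\mathfrak h,k)$ are onto in degrees at most $2$:

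* A class of degree $1$ defines a nilpotent module of dimension at most $4<p$. This module is restricted.
* A class of degree $2$ defines a nilpotent Lie algebra of dimension at most $\dim\mathfrak n+3\le p$. Its nilpotency class is less than $p$, so the zero map is a $p$-map on it. Now use (F4).

The dimension formulas follow from (F3). The kernel of the edge map for $\mathfrak h$ is zero for $j\le1$. For $j=2$ it is $\mathfrak h^{*(1)}$, which is the image of $\mathfrak n^{*(1)}\otimes J_m^{\mathfrak n}$. The lifting statement now follows from (9) and Lemma 4(b).

(b) Give $\mathfrak n^*$ positive degrees and $J_m$ the degrees $0,\dots,m-1$. In (F3) for $(\mathfrak n,J_m)$, the term $E_2^{0,j}$ has degrees at most $j+p-2$. For $i\ge1$, the term $E_2^{2i,j+1-2i}$ has degrees at least
$$pi+j+1-2i\ge j+p-1.$$
So all differentials vanish on $E^{0,*}$, and hence everywhere. The same argument applies to $(\mathfrak h,k)$.

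By (9), the map between the two spectral sequences is onto. So the map of abutments is onto, and Lemma 4(b) applies. ∎

### Proof of Theorem A

By (2), we have $(\operatorname{ad}e_r)^2\mathfrak h\subset[\mathfrak h,\mathfrak h]$ for either parity of $r$. Thus $D^2=0$ on $H^0(\mathfrak h)$ and $H^1(\mathfrak h)$. Lemmas 4 and 5 and the upper bound give
$$\dim\mathfrak h/[\mathfrak h,\mathfrak h]\le\dim\operatorname{Ext}^1(L,L)\le\dim\mathfrak h_0/[\mathfrak h_0,\mathfrak h_0].$$
By (2), for odd $r$ both bounds equal $1+\min\{s,\ p-2-r\}$, as claimed.

For even $r$ both equal $\min\{r+2,\ p-2-r\}$, which recovers Ma's formula. This also proves Theorem B for $n\le1$. ∎

### Proof of Theorem B(2)

In this range $\mathfrak h\cong\mathfrak h_0$, by Lemma 1 when $r$ is odd. So it suffices to check the hypotheses of Lemma 5(b).

*Let $r$ be odd and $p\le2r+1$.* Then $\mathfrak g_r$ is abelian. Give $z$ degree $1$, and give the basis vector $(\operatorname{ad}z)^le_i$ from Lemma 1 degree $l+1$. Here $l\le2$, the value $2$ occurs at most once, and the value $0$ occurs. So
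$$\sum(\deg v-1)\le\dim\mathfrak g_r\le p-3.$$
On cochains, $D$ is, up to sign, contraction with $[e_r,z]$ followed by multiplication by $z^*$. Hence $D^2=0$.

*Let $r$ be even and $p\le3r+1$.* Give $e_i$ degree $1$ for $r\le i\le2r$, and degree $2$ for $i>2r$. This grading satisfies the required bound.

On $\Lambda\mathfrak h^*$, let $\psi_i$ be multiplication by $e_i^*$ for $r<i\le\min\{2r,p-2\}$. Let $\iota_j$ be contraction with $e_j$ for $2r<j\le p-2$. Set $\psi_i=0$ and $\iota_j=0$ for all other indices. These operators all anticommute, and the differential is $-\sum_{i<j}(j-i)\psi_i\psi_j\iota_{i+j}$.

It follows that the operators
$$\mathcal L_n=\sum_i(i-n)\psi_i\iota_{n+i}\qquad(n\in\mathbb Z)$$
are commuting chain maps. For $n\ge r$, the element $e_n$ acts as $-\mathcal L_n$. So $\mathcal L_r=-D$, and $\mathcal L_n$ is zero on cohomology for $n>r$.

Put $\psi=\sum\psi_iu^i$ and $\iota=\sum\iota_ju^{-j}$, and let a prime denote $u\,d/du$. Then
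$$\sum_n\mathcal L_nu^{-n}=2\psi'\iota+\psi\iota'.$$
The two summands commute and have square zero, so the cube of their sum vanishes. Its coefficient of $u^{-3r}$ is $\mathcal L_r^3$ plus products that each contain some $\mathcal L_n$ with $n>r$. Hence $D^3=0$ on $H^*(\mathfrak h)$. ∎

### Proof of Theorem C(b) and (c)

In (b), the algebra $\mathfrak h_0$ is abelian, so the series in Theorem B is $(1-t)^{-d}$.

In (c), $e_s$ acts on the abelian ideal $V=\mathfrak g_{r+1}$ with $b$ Jordan blocks of size $2$ and $d-1-2b$ of size $1$. The Poincaré polynomial of $H^*(\mathfrak h_0)$ is $1+t$ times that of the kernel of $e_s$ on $\Lambda V^*$.

The $SL_2$-module $\Lambda^i(k^2\otimes k^b)$ has weights at most $b<p$, so it decomposes as in characteristic zero. The kernel of the raising operator on it therefore has the dimension of the weight $0$ or weight $1$ space, according to the parity of $i$. This dimension is $\binom b{\lfloor i/2\rfloor}\binom b{\lceil i/2\rceil}$, and the formula follows. (In characteristic zero these Betti numbers are in [ACJ].) ∎

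## 6. Degree two

By Theorem B(2), we may assume $p\ge2r+3$, and $p\ge2r+5$ if $r$ is even. We must show that all classes of degree $2$ lift and that $\dim H^2(\mathfrak h)=\dim H^2(\mathfrak h_0)$.

Put $q=r+1$. In characteristic zero, the cohomology of the untruncated analogue of $\mathfrak g_q$ is due to Goncharova [G]. Here we compute directly.

### 6.1. Homogeneous cocycles of $\mathfrak h_0$

Give $\psi_i=e_i^*$ *weight* $i$. Let $\Gamma$ be the set of all integers $i\ge q$, together with $s$ if $r$ is odd.

Let $\omega\ne0$ be a $2$-cochain on $\mathfrak h_0$ of weight $w=3q+n$. Then $w<2p$. For $i,w-i\in\Gamma$, put $\phi(i)=\omega(e_i,e_{w-i})$. Thus $\phi(w-i)=-\phi(i)$, and $\phi(i)=0$ if $w-i>p-2$. The cochain $\omega$ is a cocycle if and only if
$$(l-j)\phi(i)+(i-l)\phi(j)+(j-i)\phi(l)=0\qquad(i,j,l\in\Gamma,\ i+j+l=w).\tag{10}$$

Call a polynomial $f=\alpha(X^3-wX^2)+\beta X+\gamma$ *admissible*. Every admissible $f$ satisfies (10). Let $I$ be the integer interval $[q,\,q+n-1]$. From now on $\omega$ is a cocycle.

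**Lemma 6.** *If $n\ge3$, then $\phi$ agrees on $I$ with an admissible $f$. One can take $\deg f\le1$ if $n=3$, and $f=0$ if $w>p+q$.*

*Proof.* If $w>p+q$, then $\phi$ vanishes at $q,q+1,q+2$. The case $n=3$ is now immediate from (10), so let $n\ge4$.

If $w>p+q$, take $f=0$. Otherwise $n<p$, so $w\not\equiv3q+3\pmod p$. Then a unique admissible $f$ agrees with $\phi$ at $q,q+1,q+2$.

Put $c_j=(\phi-f)(q+j)$, and shift the indices in (10) by $q$. The triples $(0,1,n-1)$ and $(0,2,n-2)$ give $c_{n-1}=c_{n-2}=0$.

Now proceed by induction for $3\le j\le n/2$. The triple $(1,j-1,n-j)$ gives $c_{n-j}=0$. If $n-j<p$, the triple $(0,j,n-j)$ then gives $c_j=0$. If $n-j\ge p$, then $f=0$ and $\phi(q+j)=0$ by truncation. ∎

We put
$$g(X)=f(X)+f(w-X)=\kappa X(w-X)+\beta w+2\gamma,\qquad\kappa=-\alpha w .$$

**Lemma 7.** *Suppose that $r$ is even and $w\ge4q+4$, or that $r$ is odd and $w\ge7s+8$. Then $\phi$ is a multiple of $w-2X$, plus a multiple of $X^3-X$ when $w=p$.*

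*Proof.* It suffices to show that $g=0$ and that $\phi=f$ everywhere.

*Even $r$.* The interval $I$ contains $[q,w/2]$, so we only need $g=0$. This is clear if $w>p+q$. Otherwise note that $2q+1$, $2q+2$ and their images under $i\mapsto w-i$ lie in $I$. So $g(2q+1)=g(2q+2)=0$. Since $0<w-4q-3<p$, this forces $g=0$.

*Odd $r$.* Here $q=2s+2$, $n\ge s+2$ and $p\ge4s+5$. Put $\delta=\phi(s)-f(s)$. For $i\in I$, relation (10) gives
$$(i-s)(\phi-f)(w-s-i)=-(w-s-2i)\,\delta.\tag{11}$$

Suppose first that we know $\delta=0$ and $g=0$. Then $\phi=f$ on $I=[q,\,2s+1+n]$ and on $w-s-I=[3s+5,\,w-3s-2]$. (If $i>p-2$ in (11), then $f=0$ and $\phi(w-s-i)=0$ by truncation.) These two intervals cover $[q,w/2]$, except for the point $3s+4$ when $n=s+2$. In that case its mirror image $4s+4$ lies in the second interval. So $\phi=f$ everywhere.

If $w>p+q$, then $f=0$ and $\delta=0$, and we are done. So assume $w\le p+q$. Put
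$$\mu=w-3s,\qquad h_j=\frac{\mu}{s+2+j}-2,\qquad y_j=j(n+2-j),\qquad G=g(q+s).$$
Then $g(q+s+j)=G+\kappa y_j$. For $0\le j<n$, relation (11) reads $(\phi-f)(w-s-q-j)=-\delta h_j$. The antisymmetry of $\phi$ now yields
$$G+\kappa y_j=\delta h_j\qquad(0\le j\le n-1-s),\tag{12}$$
$$G+\kappa y_j=\delta(h_j+h_{n+2-j})\qquad(3\le j\le n-1).\tag{13}$$
For (12) we used $q+s+j\in I$. For (13) we used $q+s+j\in w-s-I$.

It remains to prove $\delta=0$, since then (12) for $j=0,1$ gives $g=0$.

* **$n\ge s+5$.** Comparing (12) and (13) at $j=3$ gives $\delta h_{n-1}=0$. Here $h_{n-1}=(s+4-n)/(s+1+n)\ne0$.
* **$n=s+4$.** After multiplication by $s+2+j$, equation (12) is a polynomial equation in $j$ of degree at most $3$ with four roots. So it holds at $j=-s-2$, which gives $\delta\mu=0$. Here $\mu=2(2s+5)\ne0$.
* **$n=3$.** Then $s=1$, $\mu=12$ and $\kappa=0$. So (12) gives $\delta(h_1-h_0)=0$, and $h_1\ne h_0$.
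* **$n\ge8$.** We have $h_j+h_{n+2-j}=c/(y_j+c')-4$ with constants $c,c'$, and $y_3,y_4,y_5$ are distinct. So (13) forces $\kappa=0$ and $G=-4\delta$. Then (12) for $j=0,1$ gives $\delta\mu=0$ and $G=-2\delta$. Hence $\delta=0$.

There remain the eight pairs with $4\le n\le7$ and $n-s\in\{2,3\}$. Equation (12) at $0$ and $1$, together with (13) at $j$, gives $\delta\Delta=0$, where
$$\Delta=y_j(h_1-h_0)-y_1(h_j+h_{n+2-j}-h_0).$$

| $(s,n)$ | (1,4) | (2,4) | (2,5) | (3,5) | (3,6) | (4,6) | (4,7) | (5,7) |
|---|---|---|---|---|---|---|---|---|
| $j$ | 3 | 3 | 3 | 3 | 3 | 4 | 3 | 4 |
| $\Delta$ | $\frac14$ | $-\frac2{35}$ | $-\frac3{140}$ | $-\frac13$ | $-\frac7{40}$ | $-\frac{26}{35}$ | $-\frac{17}{63}$ | $-\frac{34}{33}$ |

Each value is nonzero in $k$, because $p\ge4s+5$. ∎

### 6.2. Two kinds of cocycles of $\mathfrak h$

**Block's cocycle.** The formula $\omega(e_i,e_j)=(i^3-i)\delta_{i+j,p}$ defines a cocycle on all of $\mathfrak g$. So $D$ kills its class in $H^2(\mathfrak h)$.

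**Truncation cocycles.** Let $\tilde{\mathfrak g}=k[t]\,d/dt$, so that $\mathfrak g=\tilde{\mathfrak g}/t^p\tilde{\mathfrak g}$. Let $\tilde{\mathfrak h}$ be the preimage of $\mathfrak h$. If $\eta\in\tilde{\mathfrak g}^*$ vanishes on $[\tilde{\mathfrak h},t^p\tilde{\mathfrak g}]$, then $\omega_\eta(u,v)=\eta([u,v])$ is a cocycle on $\mathfrak h$.

The space $[\tilde{\mathfrak h},t^p\tilde{\mathfrak g}]=t^p[\tilde{\mathfrak h},\tilde{\mathfrak g}]$ contains every $e_j\in\tilde{\mathfrak g}$ with $j\ge p+r$, as one sees by bracketing with $e_q$ or $e_{q+1}$. So $\eta\circ(\operatorname{ad}e_r)^2$ vanishes on $t^p\tilde{\mathfrak g}$. Hence $D^2\omega_\eta$ is a coboundary on $\mathfrak h$.

By Lemma 7, every cocycle of $\mathfrak h_0$ of weight $w$ in the range of that lemma is a combination of Block's cocycle and a truncation cocycle with $\eta=e_w^*$.

### 6.3. Even height

Let $\omega$ be a cocycle of weight $w$. If $w\ge4q+4$, then $D^2$ kills its class, by §6.2.

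If $w\le4q+3$, then $D^3\omega$ has weight at most $q+6$. For $q\ge5$ it is therefore a multiple of the coboundary $\psi_q\psi_{q+1}$. For $q=3$ we have $p\ge11$. If moreover $w\le14$, then $D^3\omega$ is a multiple of one of the coboundaries $\psi_3\psi_4$ and $\psi_3\psi_5$.

By Lemma 5(a), it remains to lift the classes with $r=2$ and $w=15$. For $p=11$ there are none, by Lemma 6. Let $p\ge13$.

The $3$-cochains of weight at most $14$ are spanned by
$$\psi_3\psi_4\psi_5,\qquad\psi_3\psi_4\psi_6,\qquad\psi_3\psi_4\psi_7,\qquad\psi_3\psi_5\psi_6.$$
Up to nonzero scalars, these are the coboundaries of $\psi_3\psi_9$, $\psi_3\psi_{10}$, $\psi_4\psi_{10}$ and $\psi_6\psi_8$. By (F3), the group $H^3(u(\mathfrak h))$ vanishes in weights at most $14$.

Give $\hbar$, $X_0$ and $X_{-1}$ the weights $1$, $1$ and $2$. By the proof of Lemma 2, $e_j$ lowers weights in $\mathcal M$ by $j$. So $H=H^3(u(\mathfrak p),\mathcal M)$ is graded by nonnegative weights. Since $H/\hbar H$ embeds in $H^3(u(\mathfrak h))$, the module $H$ also vanishes in weights at most $14$.

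The obstruction to lifting a class of weight $15$ lies in the weight $14$ part of $H$, so it is zero. This proves Theorem B(1) for even $r$.

**Proof of Theorem C(a).** We count the cocycles of $\mathfrak g_q$. The coboundaries have dimension $c=p-2-2q\ge1$. Both $c$ and $q$ are odd.

The values $\omega(e_i,e_j)$ with $i<j\le2q$ do not occur in (10). They contribute $\binom{q+1}2$ to the dimension.

The remaining values in weight $3q+n$ form the function $\phi|_I$. Truncation forces its first $\tau=\max\{0,n-c\}$ values to vanish. Let $N_n$ be the dimension of the space of possible functions $\phi|_I$, and write $u_+=\max\{u,0\}$.

* For $n\le q+1$, antisymmetry imposes no condition. So $N_n$ equals $(1-\tau)_+$, $(2-\tau)_+$, $(2-\tau)_+$ for $n=1,2,3$. By Lemma 6, it equals $(3-\tau)_+$ for $4\le n\le q+1$.
* For $n=q+2$ and $n=q+3$, there is one further condition, $g(2q+1)=0$. If $\tau\le1$, the polynomial $X-q$ violates it, so $N_n=2-\tau$. If $\tau=2$, then $f$ is a multiple of $(X-q)(X-q-1)(X-w+2q+1)$, so $N_n=1$ for $n=q+2$ and $N_n=0$ for $n=q+3$. If $\tau\ge3$, then $N_n=0$.
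* For $n\ge q+4$, Lemma 7 gives $N_n=(1-\tau)_+$, except that $N_n=2$ when $w=p$.

Summing, we find $\sum N_n=3c-1$ if $c\le q$, and $\sum N_n=2q+c+\varepsilon$ if $c\ge q+2$. Therefore
$$\dim H^2(\mathfrak g_q)=\binom{q+1}2+\min\{2c-1,\ 2q\}+\varepsilon .$$
Adding $d=p-r-2$ gives the formula. ∎

### 6.4. Odd height

If $p=2r+3$, Lemma 1 lets us assume $z=e_s$ when studying $H^2(\mathfrak h)$ and $D$.

Identify $\mathfrak h$ with $\mathfrak h_0$ as a vector space by $z\leftrightarrow e_s$. The two differentials are related by
$$\mathrm d_{\mathfrak h}\omega=\mathrm d_{\mathfrak h_0}\omega+\psi_s\wedge\big((z-e_s)\cdot\omega|_{\mathfrak g_q}\big).$$
So the top weight component of a cocycle of $\mathfrak h$ is a cocycle of $\mathfrak h_0$. Also, $D$ lowers weights by at least $r$.

**Claim.** *Every $2$-cocycle $\omega\ne0$ of $\mathfrak h_0$ of weight $w$ is the top component of a cocycle of $\mathfrak h$ whose class is killed by $D^2$.*

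*Let $w\ge7s+8$.* We use §6.2. Block's cocycle restricts to $\mathfrak h$, so only the truncation cocycle with $\eta=e_w^*$ needs attention. The bracket $[e_s,e_{w-s}]=(w-2s)e_w$ shows that it exists on $\mathfrak h_0$ only if $w\le p+s-2$ or $w=p+2s$.

In the first case, the same $\eta$ works for $\mathfrak h$. In the second case, take a multiple of the functional defined by $\eta(t^pv)=\chi(v)$ for $v\in\tilde{\mathfrak g}$ and $\eta(e_i)=0$ for $i\le p-2$.

*Let $w\le7s+7$.* We first extend $\omega$ to a cocycle of $\mathfrak h$. There is nothing to do if $z=e_s$, so assume $p\ge2r+5=4s+7$.

We have $\mathrm d_{\mathfrak h}\omega=\psi_s\wedge\beta$, where $\beta\in\Lambda^2\mathfrak g_q^*$ has weights at most $w-2s\le5s+7$. If $q\le i<j$ and $i+j\le5s+7$, then $j+s\le p-2$. Moreover $z\cdot(\psi_i\psi_{j+s})$ is a nonzero multiple of $\psi_i\psi_j$, plus terms of lower weight or with a smaller first index.

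By induction, $\beta=z\cdot\beta'$ for some $\beta'\in\Lambda^2\mathfrak g_q^*$ with weights at most $w-s\le3q+1$. This $\beta'$ is closed on $\mathfrak g_q$, because nonzero $3$-cochains of $\mathfrak g_q$ have weight at least $3q+3$. So $\omega-\beta'$ is a cocycle of $\mathfrak h$ with top component $\omega$.

Now apply $D^2$ to the extended cocycle. The result has weights at most $3s+5<2q+1$. So it is a combination of the cochains $\psi_s\psi_j$ with $j\le2s+5$.

We have $3s+5\le\min\{2q,\ p-2\}$; for $s=1$ this uses $p\ge11$. So each such $\psi_j$ equals $z\cdot\theta$ for some $1$-cocycle $\theta$ of $\mathfrak g_q$. Then $\psi_s\psi_j=\mathrm d_{\mathfrak h}\theta$ is a coboundary. This proves the claim.

The claim shows that the spaces of $2$-cocycles of $\mathfrak h$ and $\mathfrak h_0$ have the same dimension, and that $D^2=0$ on $H^2(\mathfrak h)$. By (2), the spaces of $2$-coboundaries also have the same dimension. Lemmas 4 and 5 and the upper bound now give Theorem B(1) for odd $r$. ∎

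## References

[ACJ] G. Armstrong, G. Cairns, B. Jessup, *Explicit Betti numbers for a family of nilpotent Lie algebras*, Proc. Amer. Math. Soc. 125 (1997).

[BF] G. Benkart, J. Feldvoss, *Some problems in the representation theory of simple modular Lie algebras*, arXiv:1503.06762.

[BNW] B. Boe, D. Nakano, E. Wiesner, *Ext¹-quivers for the Witt algebra W(1,1)*, arXiv:0805.2313.

[Ch] H.-J. Chang, *Über Wittsche Lie-Ringe*, Abh. Math. Sem. Univ. Hamburg 14 (1941).

[dC] F. du Cloux, *Extensions entre représentations unitaires irréductibles des groupes de Lie nilpotents*, Astérisque 124–125 (1985).

[FN] J. Feldvoss, D. Nakano, *Representation theory of the Witt algebra*, J. Algebra 203 (1998).

[FP] E. Friedlander, B. Parshall, *Geometry of p-unipotent Lie algebras*, J. Algebra 109 (1987).

[FS] R. Farnsteiner, H. Strade, *Shapiro's lemma and its consequences in the cohomology theory of modular Lie algebras*, Math. Z. 206 (1991).

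[G] L. Goncharova, *Cohomology of Lie algebras of formal vector fields on the line*, Funct. Anal. Appl. 7 (1973).

[H] G. Hochschild, *Cohomology of restricted Lie algebras*, Amer. J. Math. 76 (1954).

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[M] C. Ma, *Extensions at nonzero p-characters for Cartan-type Lie algebras*, arXiv:2611.02683 (2026).

[PS] A. Premet, S. Skryabin, *Representations of restricted Lie algebras and families of associative L-algebras*, J. reine angew. Math. 507 (1999).

[R] K. Rian, *Extensions of simple modules for the Witt algebra*, arXiv:1002.0969.
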